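\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A short proof of convergence for the adjusted payoff-based procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bravo's adjusted payoff-based procedure, each player of a repeated game rates an action by the mean payoff it has earned. The main convergence theorem says that, when the expected payoff map is a contraction, the associated continuous dynamics has a single rest point, which is a global attractor and the almost sure limit of the procedure. We prove this theorem without stochastic approximation theory or a Lyapunov function. The procedure and the dynamics satisfy the same two averaging relations, and one inequality shows that these relations force convergence. The Lipschitz hypothesis on the decision rule is not needed. For the Logit rule we obtain almost sure convergence on a parameter range four times as long as the original one. It includes the range, for general games, where Bravo obtained convergence with positive probability.
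\end{abstract}

{\bfseries MSC2020 Subject classification:}
Primary: 91A26, 91A10; Secondary: 62L20, 60F15

\section{Introduction}
This note concerns a learning rule for players who repeat a finite game and observe nothing but their own payoffs. Each player keeps a score for every action and draws her next move from a distribution determined by these scores.

Rules of this kind were analyzed by Leslie and Collins~\cite{lc05} and by Cominetti et al.~\cite{cms10}. Bravo~\cite{bravo} introduced the variant in which the score of an action is the mean of the payoffs it has produced. His general convergence theorem, \cite[Proposition~4.5]{bravo}, is proved by the ODE method. Scores and empirical frequencies are written as a joint Robbins--Monro scheme, whose noise is controlled through a lower bound on the frequencies. A theorem of Bena\"im~\cite{benaim99} then shows that the limit set is internally chain transitive, and a nonsmooth Lyapunov function identifies this set.

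The closest alternative arguments come from $Q$-learning, where coordinates are also updated asynchronously under a maximum norm contraction. Tsitsiklis~\cite{tsitsiklis94} and Jaakkola et al.~\cite{jjs94} split off a noise recursion, prove that it vanishes, and confine the iterates to smaller and smaller boxes (see Belomestny et al.~\cite{survey} for a recent account of the subject). Regehr and Ayoub~\cite{ra21} give an elementary proof through an auxiliary decision process. Nearest to ours is the proof of Kara and Y\"uksel~\cite[Theorem~2.1]{ky23}, for step sizes given by visit counts. They split the error into three recursions, recognize one as a sample mean, and treat the other two by a trapping argument and successive bounds. Such arguments can be adapted to the scores in Bravo's procedure, and the continuous dynamics then needs its own treatment.

We apply the sample mean formula to the whole score. By the law of large numbers, a score is then asymptotically a weighted average of the past values of the contraction. Hence the upper limit $D$ of the error satisfies $D\leq LD$, where $L<1$ is the contraction constant. No auxiliary recursion or induction is needed. In exponential time, the continuous dynamics obeys the same relations with bounded remainders, so the same inequality gives the global attractor.

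The ingredients are old. The sample mean formula occurs in the proof of \cite[Lemma~5.9]{bravo}, where it is used to show attainability. The inequality $D\leq LD$ is a condensed form of the shrinking boxes of \cite{tsitsiklis94,jjs94}. The time change is the one that links fictitious play to the best response dynamics (see Fudenberg and Levine~\cite{fl98}). What we add is the reduction of the whole theorem to one short deterministic lemma.

Section~\ref{sec:prelim} proves the only probabilistic fact needed for the theorem, and Section~\ref{sec:model} recalls the model. Section~\ref{sec:asym} contains the theorem, Proposition~\ref{main}, and its proof. Section~\ref{sec:logit} is a complement on the Logit rule, with an explicit condition for convergence and a rate. We do not revisit the results of \cite{bravo} on arbitrary attractors, on the traffic game or on nonconvergence.

\section{Preliminaries}\label{sec:prelim}
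Throughout, $\norm{\cdot}$ is the maximum norm.

\begin{definition}
A rest point $z_*$ of a differential equation is a {\em global attractor} if every maximal solution is defined for all positive times and tends to $z_*$, uniformly over initial conditions in any compact subset of the state space.
\end{definition}

Our state space will be locally compact. Thus a neighborhood of $z_*$ is attracted uniformly, and $\{z_*\}$ is a global attractor in the sense of \cite{benaim99,bravo}.

We recall a law of large numbers, with the classical proof of Rajchman (see \cite[Theorem~5.1.2]{chung}).

\begin{lemma}\label{lln}
Let $(M_n)_n$ be a martingale with $M_0=0$ and $|M_{n+1}-M_n|\leq c$ for a constant $c$. Then $M_n=o(n)$ almost surely.
\end{lemma}
\begin{proof}
The increments are orthogonal, so $\EE M_n^2\leq c^2n$. Hence $\sum_{m\geq 1} (M_{m^2}/m^2)^2$ has finite expectation, and $M_{m^2}/m^2\to0$ almost surely. For $m^2\leq n<(m+1)^2$ we have $|M_n-M_{m^2}|\leq 2cm$.
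\end{proof}

\section{The model}\label{sec:model}
We keep the notation of \cite{bravo}. Player $i\in\{1,\ldots,N\}$ has a finite action set $S^i$, a simplex $\Delta^i$ of mixed actions, and a payoff function $G^i:\prod_jS^j\to\RR$, extended multilinearly to $\Delta=\prod_j\Delta^j$. Her scores form a {\em perception vector} $x^i\in\RR^{S^i}$, and $X=\prod_i\RR^{S^i}$. Her {\em decision rule} is a map $\sigma^i:\RR^{S^i}\to\Delta^i$, subject to the standing assumption
\begin{equation}
\sigma^{is}\text{ is continuous and strictly positive for every }s\in S^i. \tag{A}\label{A}
\end{equation}
For $x\in X$ we abbreviate $\sigma^{is}(x^i)$ to $\sigma^{is}(x)$. The expected payoff map $F:X\to X$ is
\begin{equation*}
F^{is}(x)=G^i(s,\sigma^{-i}(x)).
\end{equation*}

Play starts from any $x_0\in X$. At stage $n\geq1$, the players draw actions $s_n^i$ with laws $\sigma^i(x_{n-1}^i)$, independently given the past, and player $i$ receives $g_n^i=G^i(s_n^1,\ldots,s_n^N)$. Let $\theta_n^{is}$ count the stages $k\leq n$ with $s_k^i=s$, and let $\lambda_n^{is}=\theta_n^{is}/n$. The adjusted procedure is
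\begin{equation}
x_n^{is}=\begin{cases}
\Big(1-\dfrac{1}{\theta_n^{is}}\Big)x_{n-1}^{is}+\dfrac{1}{\theta_n^{is}}\,g_n^i, &\text{if } s_n^i=s,\\[2mm]
x_{n-1}^{is}, &\text{otherwise.}
\end{cases}\tag{APD}\label{apd}
\end{equation}
The continuous dynamics attached to it in \cite{bravo} is
\begin{equation}
\dot x^{is}=\frac{\sigma^{is}(x)}{\lambda^{is}}\big(F^{is}(x)-x^{is}\big),\qquad
\dot\lambda^{is}=\sigma^{is}(x)-\lambda^{is}.\label{ode}
\end{equation}
It is defined on $X\times\Delta^\circ$, where $\Delta^\circ$ is the relative interior of $\Delta$. The vector field is continuous and tangent to this space, so local solutions exist. They are unique if $\sigma$ is Lipschitz, but we will not use uniqueness.

Fix any $R$ that bounds $\norm{x_0}$ and all the $|G^i|$, and let $K=\{x\in X;\ \norm{x}\leq R\}$. Then $F$ takes its values in $K$, and the sequence $(x_n)_n$ stays in $K$. By \eqref{A}, there is $\xi>0$ such that $\sigma^{is}\geq\xi$ on $K$ for all $i$ and $s$.

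\section{Asymptotic analysis}\label{sec:asym}
Suppose that $F$ is contracting: $\norm{F(x)-F(x')}\leq L\norm{x-x'}$ for all $x,x'$, with $L<1$. By Banach's theorem, $F$ has a unique fixed point $x_*$, which lies in $K$. We study measurable paths $(y,\mu):[0,+\infty)\to K\times\Delta$ such that, for all $i$ and $s$, as $t\to+\infty$,
\begin{equation}
\begin{aligned}
t\,\mu_t^{is}&=\int_0^t\sigma^{is}(y_u)\,du+o(t),\\
t\,\mu_t^{is}\,y_t^{is}&=\int_0^t\sigma^{is}(y_u)F^{is}(y_u)\,du+o(t).
\end{aligned}\label{avg}
\end{equation}
The two left-hand sides stand for the number of uses of an action and for its total payoff.

\begin{lemma}\label{key}
Assume that $F$ is contracting. Let $\mathcal P$ be a nonempty family of paths satisfying \eqref{avg}, with remainders that are $o(t)$ uniformly on $\mathcal P$. Then $(y_t,\mu_t)\to(x_*,\sigma(x_*))$ uniformly on $\mathcal P$.
\end{lemma}
\begin{proof}
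All estimates below are uniform on $\mathcal P$. The numbers
\[
D_T=\sup\{\norm{y_t-x_*};\ t\geq T,\ (y,\mu)\in\mathcal P\}\leq 2R
\]
decrease to a limit $D$ as $T\to+\infty$. Fix $T$. Then $\norm{F(y_u)-x_*}$ is at most $LD_T$ for $u\geq T$, and at most $2R$ for $u<T$. Subtracting $x_*^{is}$ times the first relation in \eqref{avg} from the second, we get
\begin{align*}
t\mu_t^{is}\,|y_t^{is}-x_*^{is}|
&\leq\int_0^t\sigma^{is}(y_u)\,|F^{is}(y_u)-x_*^{is}|\,du+o(t)\\
&\leq LD_T\int_0^t\sigma^{is}(y_u)\,du+2RT+o(t)\;=\;LD_T\,t\mu_t^{is}+o(t).
\end{align*}
The first relation also gives $\mu_t^{is}\geq\xi/2$ for large $t$. Dividing by $t\mu_t^{is}$ and letting $t\to+\infty$ yields $D\leq LD_T$. As $T$ is arbitrary, $D\leq LD$, so $D=0$.

Thus $y_t\to x_*$, and $\sigma(y_t)\to\sigma(x_*)$ by continuity. Up to $o(1)$, $\mu_t$ is the mean of $\sigma(y_u)$ over $[0,t]$, so $\mu_t\to\sigma(x_*)$ as well.
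\end{proof}

We can now prove \cite[Proposition~4.5]{bravo}, without its hypothesis that the $\sigma^i$ are Lipschitz.

\begin{proposition}\label{main}
Assume \eqref{A}, and let $F$ be a contraction for the maximum norm, with fixed point $x_*$. Then
\begin{itemize}
\item[$(i)$] $(x_*,\sigma(x_*))$ is the only rest point of \eqref{ode};
\item[$(ii)$] under \eqref{apd}, $(x_n,\lambda_n)\to(x_*,\sigma(x_*))$ almost surely;
\item[$(iii)$] $(x_*,\sigma(x_*))$ is a global attractor for \eqref{ode}.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Since $\sigma^{is}>0$, the rest points are the solutions of $x=F(x)$, $\lambda=\sigma(x)$.

$(ii)$ By \eqref{apd}, the product $\theta^{is}x^{is}$ changes by $g_n^i$ at stage $n$ if $s_n^i=s$, and is unchanged otherwise. Therefore
\[
n\lambda_n^{is}=\sum_{k=1}^n\ind_{\{s_k^i=s\}},\qquad
n\lambda_n^{is}x_n^{is}=\sum_{k=1}^n\ind_{\{s_k^i=s\}}\,g_k^i .
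\]
The summands are bounded. As the players draw independently, their expectations given the first $k-1$ stages are $\sigma^{is}(x_{k-1})$ and $\sigma^{is}(x_{k-1})F^{is}(x_{k-1})$. By Lemma~\ref{lln}, almost surely,
\begin{equation}
n\lambda_n^{is}=\sum_{k=0}^{n-1}\sigma^{is}(x_k)+o(n),\qquad
n\lambda_n^{is}x_n^{is}=\sum_{k=0}^{n-1}\sigma^{is}(x_k)F^{is}(x_k)+o(n).\label{disc}
\end{equation}
This is \eqref{avg} for the step path $(y_t,\mu_t)=(x_{\lfloor t\rfloor},\lambda_{\lfloor t\rfloor})$, with $\lambda_0\in\Delta$ arbitrary. Apply Lemma~\ref{key} to this single path.

$(iii)$ Let $(x(\tau),\lambda(\tau))$ be a maximal solution of \eqref{ode} starting in $K\times\Delta^\circ$. The product rule gives
\begin{equation}
\frac{d}{d\tau}\big(e^\tau\lambda^{is}\big)=e^\tau\sigma^{is}(x),\qquad
\frac{d}{d\tau}\big(e^\tau\lambda^{is}x^{is}\big)=e^\tau\sigma^{is}(x)F^{is}(x).\label{prod}
\end{equation}
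In particular, $e^\tau\lambda^{is}$ and $e^\tau\lambda^{is}(R\pm x^{is})$ are nondecreasing. So $\lambda^{is}(\tau)\geq e^{-\tau}\lambda^{is}(0)$ and $x(\tau)\in K$, and the solution exists for all $\tau\geq0$. Set $(y_t,\mu_t)=(x(\tau),\lambda(\tau))$, where $t=e^\tau-1$. Integrating \eqref{prod} gives \eqref{avg}, with remainders
\[
\mu_0^{is}-\mu_t^{is}\qquad\text{and}\qquad\mu_0^{is}y_0^{is}-\mu_t^{is}y_t^{is}.
\]
These are bounded by $1$ and $2R$ in absolute value. Hence Lemma~\ref{key} applies to the family of all solutions starting in $K\times\Delta^\circ$. Since $R$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\section{Logit rule}\label{sec:logit}
We now take
\[
\sigma^{is}(x)=\frac{\exp(\beta_ix^{is})}{\sum_{r\in S^i}\exp(\beta_ix^{ir})},\qquad\beta_i>0.
\]
As in \cite{bravo}, let $\alpha=\max_i\sum_{j\neq i}\beta_j$, and let $\eta$ be the largest change in a player's payoff that one opponent can cause by switching actions.

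\subsection{Almost sure convergence}
In \cite{bravo}, the contraction property is quoted from \cite{cms10} under the condition $2\eta\alpha<1$. A direct estimate gives more. The derivative below is the one computed at the rest point in \cite[Lemma~5.3]{bravo}. The factor $1/2$ is a known feature of the Logit map (see Nair~\cite{nair} and Wang~\cite{wang}).

\begin{proposition}\label{logit}
The map $F$ is Lipschitz with constant $L=\eta\alpha/2$. Consequently, all the conclusions of Proposition~\ref{main} hold when $\eta\alpha<2$.
\end{proposition}
\begin{proof}
The function $F^{is}$ does not depend on $x^i$. For $j\neq i$, write $F^{is}(x)=\sum_{r\in S^j}\sigma^{jr}(x)c_r$, where $c_r$ is the expected payoff of $i$ when she plays $s$, player $j$ plays $r$, and the others follow $\sigma(x)$. The numbers $c_r$ do not depend on $x^j$ and lie in an interval of length $\eta$. Under the law $\sigma^j(x^j)$, their mean is $F^{is}(x)$ and their standard deviation is at most $\eta/2$. By the Cauchy--Schwarz inequality,
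\[
\sum_{r\in S^j}\Big|\frac{\partial F^{is}}{\partial x^{jr}}(x)\Big|
=\beta_j\sum_{r\in S^j}\sigma^{jr}(x)\,|c_r-F^{is}(x)|\leq\frac{\beta_j\eta}{2}.
\]
Sum over $j\neq i$ and use the mean value theorem.
\end{proof}

This contains \cite[Proposition~5.2]{bravo}, which assumes $\eta\alpha<1/2$. For $1/2\leq\eta\alpha<1$, \cite[Propositions~5.7 and~5.10]{bravo} give a local attractor and convergence with positive probability. By Proposition~\ref{logit}, the attractor is global and the probability is one.

\begin{remark}
A standard example (compare \cite{wang}) shows that the constant $2$ cannot be increased. Take two players with two actions and $\beta_1=\beta_2=\beta$. Both receive $1$ if their actions agree and $0$ otherwise, so $\eta\alpha=\beta$. The point $x^1=x^2=(\frac{1+m}{2},\frac{1-m}{2})$ is fixed by $F$ exactly when $m=\tanh(\beta m/2)$. This equation has three solutions if $\beta>2$.
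\end{remark}

\subsection{Rate of convergence}
The relations \eqref{disc} also give a rate, without linearization. Szepesv\'ari~\cite{szepesvari} obtained rates of this type for $Q$-learning. We use Azuma's inequality~\cite{azuma}: under the hypotheses of Lemma~\ref{lln}, $\mathbb P(|M_n|\geq b)\leq2\exp(-b^2/(2c^2n))$ for every $b>0$.

\begin{proposition}\label{rate}
Let $L=\eta\alpha/2<1$ and $0<\delta<\min\{1/2,1-L\}$. Then, almost surely,
\[
\norm{(x_n,\lambda_n)-(x_*,\sigma(x_*))}=O(n^{-\delta}).
\]
\end{proposition}
\begin{proof}
By Azuma's inequality with $b=n^{1-\delta}$ and the Borel--Cantelli lemma, the remainders in \eqref{disc} are almost surely $O(n^{1-\delta})$. Fix such a trajectory and put $e_n=\norm{x_n-x_*}$. The subtraction made in Lemma~\ref{key} gives
\[
n\lambda_n^{is}\,|x_n^{is}-x_*^{is}|\leq L\sum_{k=0}^{n-1}\sigma^{is}(x_k)\,e_k+O(n^{1-\delta}).
\]
Choose $q<1$ with $L<q(1-\delta)$. Since $\sigma^{is}(x_k)$ and $\lambda_n^{is}$ have the same positive limit, $L\sigma^{is}(x_k)\leq q(1-\delta)\lambda_n^{is}$ once $k$ and $n$ are large. Absorbing the remaining indices in a constant $C$, which depends on the trajectory, we obtain
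\[
e_n\leq\frac{q(1-\delta)}{n}\sum_{k=1}^{n-1}e_k+Cn^{-\delta}\qquad\text{for all }n\geq1.
\]
As $\sum_{k=1}^{n-1}k^{-\delta}\leq n^{1-\delta}/(1-\delta)$, induction gives $e_n\leq Cn^{-\delta}/(1-q)$. The bound for $\lambda_n$ follows from the first relation in \eqref{disc}, because $\sigma$ is Lipschitz on $K$.
\end{proof}

\begin{remark}
For $\eta\alpha\leq1$, every exponent $\delta<1/2$ is allowed. This is what the proof of \cite[Proposition~5.6$(ii)$]{bravo} gives for $\eta\alpha<1/2$. The statement there allows the error to be multiplied by any $\varepsilon_n=o(\sqrt n)$, which is slightly too strong. If all payoffs vanish and $x_0=0$, the actions are independent and uniform, and the law of the iterated logarithm for $\lambda_n$ excludes $\varepsilon_n=\sqrt{n/\log\log n}$.
\end{remark}

\end{document}
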